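\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Pappus et Diophante:\\ the Hausdorff Dimension of the Pappus Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\startproof{{\bf {\medskip}{\noindent}Proof: }}
\def\endproof{$\spadesuit$ \newline}
\def\P{\boldsymbol{P}}
\def\R{\boldsymbol{R}}
\def\Z{\boldsymbol{Z}}

\begin{document}
\maketitle

\begin{abstract}
Schwartz's Pappus modular groups form a $2$-parameter family of relatively Anosov groups with fractal limit curves. We find the Hausdorff dimension $1+\epsilon$ of these curves throughout the family, determining $\epsilon$ up to an absolute multiplicative constant and, in many regimes, asymptotically. The answer is governed by the rational approximations to a ratio of logarithms of the parameters. We deduce sharp rates of decay for $\epsilon$ and a limit law in terms of random lattices. We also show that the dimension oscillates arbitrarily often along the bending families, which disproves Schwartz's monotonicity conjecture.
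\end{abstract}

\section{Introduction}

Pappus's Theorem turns two collinear triples of points in the projective plane $\P$ into a third one. Schwartz [{\bf S0\/}] found that the points obtained by repeating this construction are dense in a loop $\Lambda_1$, the {\it Pappus curve\/}. The accompanying lines lift $\Lambda_1$ to a loop $\Lambda$ in the flag variety $\cal P$. This is the limit set of an action of the modular group by projective transformations and dualities. These {\it Pappus modular groups\/} depend on a {\it box invariant\/} $(x,y) \in (0,1)^2$. In the {\it symmetric\/} case $x=y=1/2$ the Pappus curve is a line.

In [{\bf S1\/}] Schwartz organizes the groups into bending families, which he calls {\it iso-prismatic\/}. They are the level sets of the {\it triple invariant\/}
$$\chi=\bigg|\log \frac{x(1-x)}{y(1-y)}\bigg|.$$
Each family has an {\it axial\/} member, where $x$ or $y$ equals $1/2$. He tentatively conjectures [{\bf S1\/}, \S 5.2] that the Hausdorff dimension of the limit set is monotone as one bends away from the axial group. In this paper we work out how the dimension depends on $(x,y)$. The dependence is arithmetic, and the conjecture is false.
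\newline
\newline
{\bf Main Result:\/}
We always exclude the symmetric case. Define
$$A=\bigg|\log \frac{x}{1-x}\bigg|, \qquad B=\bigg|\log \frac{y}{1-y}\bigg|, \qquad R=\sqrt{A^2+AB+B^2},$$
$$F(\epsilon)=\min_{(p,q) \in \Z^2-\{0\}} \Big( |qA-pB|+\epsilon\, |pA+(p+q)B| \Big).$$
Dimensions are taken with respect to Riemannian metrics on $\P$ and $\cal P$.

\begin{theorem}
\label{main}
There is an absolute constant $C$ with the following property. For any non-symmetric Pappus modular group, let $1+\epsilon$ be the Hausdorff dimension of either $\Lambda_1$ or $\Lambda$. Then $\epsilon>0$ and
$$\big|F(\epsilon)-\log(1/\epsilon)\big| \leq C.$$
\end{theorem}

Since $F$ is increasing, $\epsilon$ lies within a factor $e^C$ of the solution to the explicit equation $F(\epsilon)=\log(1/\epsilon)$. Usually the theorem says much more than this. In the following corollaries $\epsilon$ has either meaning.

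\begin{corollary}
\label{rational}
Let $(A,B)=t(p,q)$ with $p,q \geq 0$ coprime integers, and let $L=t(p^2+pq+q^2)$. If $R$ is large and $t \geq 3\log R$ then
$$\epsilon=\frac{\log L-\log\log L+O(1)}{L}.$$
If instead $A/B$ is a fixed irrational, then $\epsilon=o(\log R/R)$ as $R \to \infty$.
\end{corollary}

Thus the radial limit of $\epsilon R/\log R$ is a version of Thomae's function. It equals $(p^2+pq+q^2)^{-1/2}$ in the direction $(p,q)$, and it vanishes in every irrational direction. A bending family cuts across these directions.

\begin{corollary}
\label{oscillate}
There is a constant $c>0$ such that the following holds for all large $\chi$. Moving away from the axial group along the iso-prismatic family with triple invariant $\chi$, one meets a sequence of at least $c(\chi/\log \chi)^2$ groups along which $\epsilon$ alternately rises and falls by a factor of at least $2$.
\end{corollary}

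\begin{corollary}
\label{law}
As $R \to \infty$,
$$(2-o(1))\bigg(\frac{\log R}{R}\bigg)^2 \leq \epsilon \leq (1+o(1))\frac{\log R}{R},$$
and both constants are sharp. If $A/B$ is chosen at random from a fixed absolutely continuous distribution, then $\epsilon (R/\log R)^2$ converges in law to $4/{\rm sys}^2$. Here ${\rm sys}$ is the least $\ell^1$ norm of a nonzero vector in a Haar-random unimodular lattice in $\R^2$.
\end{corollary}

\noindent
{\bf Earlier Work:\/}
The dimension of the Pappus curves has been studied numerically, for instance in [{\bf K\/}]. The closest theorems concern Anosov groups. Pozzetti, Sambarino and Wienhard [{\bf PSW\/}] bound the dimension of the limit set by the critical exponent of a series of singular values. Li, Pan and Xu [{\bf LPX\/}] prove equality for irreducible Anosov subgroups of $SL_3(\R)$. They deduce that the dimension jumps from $1$ to about $3/2$ when a closed Fuchsian surface group in $SL_2(\R) \subset SL_3(\R)$ is perturbed to an irreducible group. Yao [{\bf Y\/}] shows that the dimension exceeds $1$ for all irreducible Barbot representations of closed surface groups. These results do not evaluate the exponent far from the Fuchsian locus, and that is our task here. We use the theorem of [{\bf LPX\/}] on stationary measures in our lower bound.
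\newline
\newline
{\bf Proof Sketch:\/}
We rebuild the Farey triangulation out of equilateral triangles and unfold it into the plane of traceless diagonal matrices. The parameters $(A,B)$ give the size and the tilt of the resulting hexagonal lattice. We show that the singular values of a group element can be read off from the corresponding flat geodesic, with errors that are uniform in both the element and the parameters. A lattice vector near a wall of a Weyl chamber gives group elements which shrink the Pappus curve in essentially one direction. Each cusp folds the curve into strands of relative lengths $1,1/2,1/3,\dots$. The function $F$ measures the first effect, and the term $\log(1/\epsilon)$ measures the second.

The idea of comparing holonomy with flat geodesics comes from the asymptotic theory of the Hitchin component. See [{\bf LTW\/}] and [{\bf R\/}], which find the leading term for each fixed group element. Our bookkeeping by sheets is in the spirit of [{\bf GMN\/}]. We use no results from these three papers.
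\newline

In \S 2 we express the Pappus construction by non-negative matrices. In \S 3 we set up the flat model. In \S 4 we estimate the singular values. In \S 5 we prove Theorem \ref{main} and its corollaries. From \S 3 on, $C$ and $c$ denote positive absolute constants which may change from line to line.

\section{The Pappus Modular Groups}

\subsection{Boxes and Portals}

A (convex) {\it marked box\/} is a sextuple $M=(s,t,u,a,b,c)$ of points listed in order around a convex quadrilateral in $\P$. The corners are $s,u,a,c$. The point $t$ is interior to the top edge $su$, and $b$ is interior to the bottom edge $ac$. We identify $M$ with its mirror image $(u,t,s,c,b,a)$. When the quadrilateral is normalized to be a square, $t$ and $b$ divide their edges in the ratios $x:1-x$ and $y:1-y$. By Pappus's Theorem the points
$$a'=\overline{ta} \cap \overline{ub}, \qquad b'=\overline{sa} \cap \overline{uc}, \qquad c'=\overline{tc} \cap \overline{sb}$$
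are collinear. We use two invertible {\it moves\/}:
$${\rm keep}: M \to (s,t,u,a',b',c'), \qquad {\rm switch}: M \to (c,b,a,a',b',c').$$
The first is Schwartz's top operation. The second is his bottom operation, followed by turning the box upside down.

A {\it portal\/} is an ordered triple $(z,z',z'')$ of vertices of a Farey triangle. We think of it as the edge $[z,z']$, about to be crossed into that triangle, and we call $z$ the {\it apex\/}. We can leave the triangle through either of its other edges. This gives two moves on portals:
$${\rm keep}: (z,z',z'') \to (z,z'',*), \qquad {\rm switch}: (z,z',z'') \to (z',z'',*).$$
Here $*$ is the third vertex of the next triangle. These moves and their inverses act transitively on the portals.

Let $\Gamma=\Z/3*\Z/3$ be the index $2$ subgroup of the modular group. It is generated by $\zeta \to \zeta+2$ and $\zeta \to 1-1/\zeta$. It acts freely on the Farey edges and transitively on the vertices. We need the following facts from [{\bf S0\/}]. See also [{\bf S1\/}, \S 3] and [{\bf ZZ\/}, \S 13].
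\begin{itemize}
\item The choice of a box for one portal extends to an assignment of boxes to all portals which respects the moves. The top flag $(t,\overline{su})$ depends only on $z$. We call it $\phi(z)$. The bottom flag is $\phi(z')$.
\item The assignment is equivariant under a discrete faithful representation $\Gamma \to SL_3(\R)$. We identify $\Gamma$ with its image.
\item The map $\phi$ extends continuously to $\R \cup \infty$, and it sends distinct points to transverse flags. Its image $\Lambda$ is invariant under a polarity.
\end{itemize}

\subsection{Frames}

Let $\lambda,\mu \in (0,1]$. Given a basis $(d,m,P)$ of $\R^3$, put
$$h=\frac{d-m}{1+\lambda}, \qquad b=\frac{d+\lambda m}{1+\lambda}.$$
Thus $d=b+\lambda h$ and $m=b-h$. We call $(d,m,P)$ a {\it frame\/} for the box
\begin{equation}
\label{normal}
(s,t,u,a,b,c)=(\sigma P-h,\ P,\ \tau P+h,\ d,\ b,\ m).
\end{equation}
Here $(\sigma,\tau)$ is $(\mu,1)$ for a frame of {\it type I\/} and $(1,\mu)$ for a frame of {\it type II\/}. The {\it label\/} of the frame consists of its type and the pair $(\lambda,\mu)$.

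Every box has a frame with $\{\lambda,\mu\}=\{e^{-A},e^{-B}\}$. To get it, normalize the box to be a square, let $h$ be one of the two horizontal directions, and scale $b$ and $P$. A box has at most two frames with a given label, up to scale, because the four corners determine the frame once we know which one is $d$.

\begin{lemma}
\label{moves}
Both moves change the type. A keep exchanges $\lambda$ and $\mu$, and a switch does not. The new frames are as follows.
$$\begin{array}{c|c|c}
 & {\rm keep} & {\rm switch} \\ \hline
{\rm I} & (m+\mu P,\ d+\lambda P,\ P) & (\lambda m+\lambda\mu P,\ \mu d+\lambda\mu P,\ b) \\
{\rm II} & (d+\lambda\mu P,\ m+P,\ P) & (\lambda\mu m+\lambda\mu P,\ d+\lambda\mu P,\ b)
\end{array}$$
\end{lemma}

\startproof
We name points by the vectors in Equation \ref{normal}. The three Pappus points are
$$a'=d+\lambda\tau P=b+\lambda u, \qquad c'=m+\sigma P=b+s,$$
$$b'=\sigma a'+\tau c'=(1+\mu)d+(1+\lambda)\tau s=(1+\mu)m+(1+\lambda)\sigma u.$$
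So each proposed frame, with its proposed label, gives the correct bottom edge and the correct marked points. Substituting into Equation \ref{normal}, we find that the two new top corners are
$$\frac{1+\lambda}{1+\mu}(u,s), \qquad \frac{1+\lambda}{1+\mu}(s,u), \qquad \frac{1+\mu}{1+\lambda}(d,\lambda m)$$
for the type I keep, the type II keep, and either switch, respectively. These are the correct corners in the correct order.
\endproof

\subsection{Zariski Density}

For $g \in SL_3(\R)$ with distinct singular values, the {\it long flag\/} of $g$ consists of the longest axis, and the span of the two longest axes, of the image of the unit ball under $g$.

\begin{lemma}
\label{dense}
$\Gamma$ is Zariski dense in $SL_3(\R)$. If $g_n \in \Gamma$ moves a point of the hyperbolic plane towards $\zeta \in \R \cup \infty$, then the long flag of $g_n$ is eventually defined and converges to $\phi(\zeta)$.
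\end{lemma}

\startproof
In the basis $(P,h,b)$, the vector $b'$ has $h$-coordinate $\lambda\sigma-\tau$. For type I this is $\lambda\mu-1 \neq 0$. So the points of the flags $\phi(z)$ are not collinear. Applying the polarity, we see that the lines are not concurrent.

Four keeps restore the label, fix $P$, and add $(1+\lambda)(1+\mu)P$ to both $d$ and $m$. Hence the Lie algebra of the Zariski closure contains, for each vertex $z$, a rank one matrix whose image and kernel form the flag $\phi(z)$. A nonzero invariant subspace is not contained in all the kernels. So it contains one of the images, and then by transversality all of them. Thus the Lie algebra is irreducible. The proper irreducible subalgebras of $\mathfrak{sl}_3(\R)$ are conjugate to $\mathfrak{so}(3)$ or $\mathfrak{so}(2,1)$, and these contain no rank one matrices.

For the second statement, pass to a subsequence so that $g_n/\|g_n\|$ converges and $g_n(\eta) \to \zeta$ for all but at most one $\eta \in \R \cup \infty$. The limiting matrix maps the point of each such $\phi(\eta)$ into the point of $\phi(\zeta)$. These points span $\R^3$, so the limit has rank one, with the point of $\phi(\zeta)$ as its image. The same argument applied to the inverse transposes handles the line.
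\endproof

\section{The Flat Farey Triangulation}

\subsection{The Lattice}

Let $\Pi$ be the plane $\xi_1+\xi_2+\xi_3=0$ in $\R^3$, and let $\xi_{rs}=\xi_r-\xi_s$. A vector $w \in \Pi$ has {\it ranking\/} $(i,j,k)$ if $\xi_i(w) \geq \xi_j(w) \geq \xi_k(w)$. We then define
$$\ell(w)=\xi_i(w), \qquad \alpha(w)=\xi_{ij}(w), \qquad \beta(w)=\xi_{jk}(w).$$
These functions are invariant under rotation by $2\pi/3$, which permutes the coordinates cyclically. The {\it peak\/} of the index $r$ is the direction in which $\xi_r$ grows fastest.

Let $w_0$ be the vector with $(\xi_{12},\xi_{23})=(A,B)$. Its cyclic permutations generate a hexagonal lattice $\cal L$. We scale the Euclidean norm so that $|w_0|=1$. In the coordinates $(\xi_{12},\xi_{23})$, the lattice consists of the vectors
$$(qA-pB,\ pA+(p+q)B), \qquad p,q \in \Z,$$
and has covolume $R^2$. For all $w$ we have $\alpha^2+\alpha\beta+\beta^2=R^2|w|^2$. Hence
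\begin{equation}
\label{size}
\alpha(w)+\beta(w) \geq R|w|.
\end{equation}
The six unit vectors of $\cal L$ have six different rankings, and their values of $(\alpha,\beta)$ alternate between $(A,B)$ and $(B,A)$. Between consecutive unit vectors, either the top two indices are exchanged, or else we pass a peak and the bottom two are exchanged. These cases alternate. When $AB=0$ we break all ties by taking a limit from $A,B>0$.

Let $\Sigma$ be the Farey triangulation, with its vertices included and each triangle replaced by a unit equilateral triangle. It is a CAT(0) space with infinite angle at every vertex. We unfold $\Sigma$ onto the triangulation of $\Pi$ with vertex set $\cal L$, and in formulas we confuse points with their images. Since $\Gamma$ is generated by rotations of order $3$, it acts on $\Pi$ with linear parts that permute the coordinates cyclically.

We give the portal $(z,z',z'')$ a label by setting
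\begin{equation}
\label{label}
\lambda=e^{-\alpha(z'-z)}, \qquad \mu=e^{-\beta(z'-z)}.
\end{equation}
The type is II if there is a peak between $z'-z$ and $z''-z$, and otherwise it is I. The type depends only on the triangle, and adjacent triangles have opposite types. A keep rotates $z'-z$ by $\pi/3$ and a switch rotates it by $2\pi/3$. So these labels change exactly as in Lemma \ref{moves}. We position the unfolding so that the box of one portal has a frame with the label of that portal. The moves and the substitutions in Lemma \ref{moves} are invertible, so the same then holds for every portal.

\subsection{Sheets}

Consider a portal with frame $(d,m,P)$, and let $(i,j,k)$ be the ranking of $z'-z$. We define three vectors, the {\it sheets\/}, by
$$v_i=e^{-\xi_i(z)}d, \qquad v_j=e^{-\xi_j(z)}m, \qquad v_k=e^{-\xi_k(z)}P.$$
After a keep we use the frame from Lemma \ref{moves}. After a switch we use that frame multiplied by $e^{\xi_i(z'-z)}$. Substituting Equation \ref{label}, we get the following new sheets. The first column records the move and the ranking of the new edge.
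{\small
$$\renewcommand{\arraystretch}{2}
\begin{array}{l|c|c|c}
 & v_i' & v_j' & v_k' \\ \hline
\mbox{I keep, } jik & v_i+e^{\xi_{ki}(z'')}v_k & v_j+e^{\xi_{kj}(z')}v_k & v_k \\
\mbox{II keep, } ikj & v_i+e^{\xi_{ki}(z')}v_k & e^{\xi_{kj}(z)}v_k & v_k+e^{\xi_{jk}(z)}v_j \\
\mbox{I switch, } jki & \dfrac{v_i+e^{\xi_{ji}(z')}v_j}{1+\lambda} & v_j+e^{\xi_{kj}(z')}v_k & v_k+e^{\xi_{ik}(z'')}v_i \\
\mbox{II switch, } kij & v_i+e^{\xi_{ki}(z')}v_k & \dfrac{v_j+e^{\xi_{ij}(z')}v_i}{1+\lambda} & v_k+e^{\xi_{jk}(z)}v_j
\end{array}$$
}
We call this the {\it sheet table\/}. A keep has determinant $\pm 1$ and a switch has determinant $(1+\mu)/(1+\lambda)$.

Choose points $p$ on the old edge and $p'$ on the new edge. Let $T(p,p')$ be the matrix whose $(r,s)$ entry is the coefficient of $e^{\xi_r(p)}v_r$ in $e^{\xi_s(p')}v_s'$. Apart from the denominators $1+\lambda$, a nonzero diagonal entry is $e^{\xi_r(p'-p)}$ and a nonzero off-diagonal entry is
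\begin{equation}
\label{jump}
\exp\big(\xi_r(\hat z-p)+\xi_s(p'-\hat z)\big), \qquad \hat z \in \{z,z',z''\}.
\end{equation}
We call this entry a {\it jump\/} from sheet $r$ to sheet $s$ at $\hat z$.

\begin{lemma}
\label{toll}
The exponent in Equation \ref{jump} has one of the following forms.
\begin{itemize}
\item $\xi_s(p'-p)-|\xi_{rs}(p-\hat z)|$, where $\hat z$ is an endpoint of the old edge.
\item $\xi_r(p'-p)-|\xi_{rs}(p'-\hat z)|$, where $\hat z$ is an endpoint of the new edge.
\end{itemize}
In particular, all entries of $T(p,p')$ are at most $e^{\ell(p'-p)}$.
\end{lemma}

\startproof
Without the absolute values, both expressions equal the exponent. So it suffices to check that $\hat z$ minimizes $\xi_{rs}$ on the old edge or on the new edge. The rankings show that it does so on the new edge for the terms $\xi_{ki}(z'')$, $\xi_{kj}(z)$, $\xi_{ik}(z'')$, $\xi_{ij}(z')$, one in each row of the table, and on the old edge for all the other terms.
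\endproof

We call the absolute value in Lemma \ref{toll} the {\it toll\/} of the jump.

\subsection{Chains}
\label{chains}

A {\it saddle connection\/} is a straight segment in $\Sigma$ which joins two vertices and has no vertex in its interior. Its vector is a primitive element of $\cal L$, and every primitive element occurs.

Let $e$ be the edge $[0,\infty]$. Given $g \neq 1$ in $\Gamma$, let $e=e_0,e_1,\dots,e_N=g(e)$ be the edges one meets on the way from $e$ to $g(e)$. The $N$ triangles between them form a convex polygon in $\Sigma$. Let $z_0$ be the endpoint of $e_0$ not on $e_1$. We make $e_0$ into a portal with apex $z_0$, and then a sequence of moves makes every $e_n$ into a portal.

The {\it chain\/} of $g$ is the geodesic in $\Sigma$ from $z_0$ to the endpoint of $e_N$ not on $e_{N-1}$. It passes through vertices $z_0,\dots,z_K$, along saddle connections with vectors $w_1,\dots,w_K$. It makes angles $\theta_1,\dots,\theta_{K-1} \geq \pi$ at the intermediate vertices. The chain of $g^{-1}$ is a translate of the reversed chain.

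The chain divides the moves into blocks of two kinds.
\begin{itemize}
\item For $0<\nu<K$, the {\it fan\/} at $z_\nu$ consists of the moves between edges which contain $z_\nu$. The chain arrives at $z_\nu$ along the first such edge or through the triangle before it. It leaves along the last such edge or through the triangle after it. Since $\theta_\nu \geq \pi$, the fan is nonempty. It consists of a switch, which makes $z_\nu$ the apex, and then at most $3\theta_\nu/\pi$ keeps.
\item The $\nu$th {\it run\/} consists of the moves from the last edge containing $z_{\nu-1}$ to the first edge containing $z_\nu$. It is empty if these edges coincide. Otherwise the $\nu$th saddle connection crosses the interiors of all the edges in between. A run has at most $C|w_\nu|$ moves.
\end{itemize}

\section{Singular Values}

\subsection{The Main Estimate}

For $g \in SL_3(\R)$, let $e^{\alpha(g)}$ be the ratio of the first singular value to the second, and let $e^{\beta(g)}$ be the ratio of the second to the third. Define
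$$\delta=e^{-\min(A,B)}, \qquad E(w)=1+\delta|w|+\frac{|w|+\min(\alpha(w),\beta(w))}{1+R}.$$

\begin{theorem}
\label{singular}
There is a constant $C'$, depending on the group, such that for all $g \neq 1$ in $\Gamma$,
$$\bigg|\log \|g\|-\sum_{\nu=1}^K \ell(w_\nu)-\sum_{\nu=1}^{K-1} \log \theta_\nu\bigg| \leq C\sum_{\nu=1}^K E(w_\nu)+C'.$$
The same holds with $\alpha(g),\alpha(w_\nu)$ or $\beta(g),\beta(w_\nu)$ in place of $\log\|g\|,\ell(w_\nu)$.
\end{theorem}

The second statement follows from the first, because
$$\alpha(g)=\beta(g^{-1})=2\log\|g\|-\log\|g^{-1}\|, \qquad \alpha(w)=\beta(-w)=2\ell(w)-\ell(-w).$$

Let $G$ be the product of the matrices $T(p_{n-1},p_n)$ for the $N$ moves, where $p_0=z_0$ and $p_N=z_K$. It does not depend on the intermediate points $p_n \in e_n$. Up to scale, the frame at $e_N$ is the image under $g$ of one of finitely many frames at $e$. So $\log \|g\|$ differs from $\log \|G\|-\frac13 \log|\det G|$ by an amount bounded independently of $g$. There are at most $C\sum |w_\nu|$ switches, and $\lambda,\mu \leq \delta$. Hence $\big|\log|\det G|\big| \leq C\sum E(w_\nu)$. For the same reason, deleting the denominators from the sheet table changes $\log\|G\|$ by at most $C\sum E(w_\nu)$.

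So we delete the denominators, and we prove the estimate for $\log\|G\|$ with $C'=0$. For a fixed sequence of moves, both sides are continuous in $(A,B)$. We may therefore assume that $A/B$ is irrational. Then every nonzero lattice vector has a strict ranking.

\subsection{The Lower Bound}

Let $\Phi(v)$ be the sum of the coordinates of $v$ in the initial frame. At any stage, the {\it height\/} of sheet $r$ at a point $p \in \Pi$ is $e^{\xi_r(p)}\Phi(v_r)$. Initially all three sheets have height $1$ at $z_0$. By the sheet table, a move does not decrease any height, with one exception. A type II keep may decrease the heights of the middle-ranked sheet $j$. We say that it {\it erases\/} that sheet.

Let $r_\nu$ be the top-ranked index of $w_\nu$. The next two lemmas show that sheet $r_K$ ends up with height at least
$$\prod_{\nu=1}^K e^{\ell(w_\nu)} \prod_{\nu=1}^{K-1} c\,\theta_\nu$$
at $z_K$. This height is a column sum of $G$, so we get the lower bound in Theorem \ref{singular}.

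\begin{lemma}
The $\nu$th run does not erase sheet $r_\nu$. Hence its height at $z_\nu$ after the run is at least $e^{\ell(w_\nu)}$ times its height at $z_{\nu-1}$ before the run.
\end{lemma}

\startproof
Consider a type II keep in the run. The saddle connection travels from a point $p$ on the old edge to a different point $p'$ on the new edge. The two rankings give $\xi_{jk}(p-z) \geq 0 \geq \xi_{jk}(p'-z)$. So $\xi_{jk}(w_\nu) \leq 0$, and $j \neq r_\nu$.
\endproof

\begin{lemma}
If sheet $r_\nu$ has height $H$ at $z_\nu$ before the fan at $z_\nu$, then sheet $r_{\nu+1}$ has height at least $c\,\theta_\nu H$ at $z_\nu$ after it.
\end{lemma}

\startproof
We measure directions at $z_\nu$ by a real angle which increases along the fan. Let $\psi_1<\dots<\psi_l$ be the directions of the edges in the fan. Let $\omega_-$ and $\omega_+$ be the directions towards $z_{\nu-1}$ and $z_{\nu+1}$. Then
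$$\psi_1-\pi/3 \leq \omega_- \leq \psi_1, \qquad \psi_l \leq \omega_+ \leq \psi_l+\pi/3, \qquad \omega_+-\omega_-=\theta_\nu \geq \pi.$$
The peaks are spaced $2\pi/3$ apart. Let $\kappa_-$ be the peak nearest to $\omega_-+\pi$, and let $\kappa_+$ be the peak nearest to $\omega_+$. They belong to $r_\nu$ and $r_{\nu+1}$. We have $\kappa_+=\kappa_-+2\pi n/3$ for an integer $n \geq 0$, and $\theta_\nu \leq (2n+5)\pi/3$.

A keep has type II exactly when it passes a peak. It then erases the sheet of the preceding peak, and the new vector $m$ is the sheet of the following peak. If $n=0$, all the edges have directions in $(\kappa_--4\pi/3,\kappa_-+\pi/3)$. So sheet $r_\nu=r_{\nu+1}$ is never erased, and we are done.

Suppose that $n \geq 1$. The first portal of the fan points towards $z_\nu$, in the direction $\psi_1+\pi$. This is less than $2\pi/3$ from $\kappa_-$, so $r_\nu$ is one of its top two indices. The switch makes $\Phi(P)$ the sum of the heights of these two sheets at $z_\nu$. From then on $\Phi(P) \geq H$, and the three heights at $z_\nu$ are $\Phi(d),\Phi(m),\Phi(P)$. Now
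$$\kappa_->\omega_-+2\pi/3 \geq \psi_2, \qquad \kappa_+-2\pi/3<\omega_+-\pi/3 \leq \psi_l.$$
So the keeps pass the $n$ peaks $\kappa_-,\dots,\kappa_+-2\pi/3$. By Lemma \ref{moves}, each of these type II keeps adds $P$ to $m$. The type I keeps in between exchange $d$ and $m$, and add non-negative multiples of $P$. After the last of the $n$ peaks, $m$ is sheet $r_{\nu+1}$ and $\Phi(m) \geq nH/2$. This sheet is not erased afterwards, because $\psi_l<\kappa_++\pi/3$.
\endproof

\subsection{The Upper Bound}

In the fan at $z_\nu$ we take all the points $p_n$ to be $z_\nu$. The switch has entries at most $1$. Each keep fixes $P$, permutes $d$ and $m$, and adds at most $P$ to each. So the fan contributes a matrix of norm at most $C\theta_\nu$. An empty run contributes the diagonal matrix with entries $e^{\xi_r(w_\nu)}$. The following lemma therefore finishes the proof of Theorem \ref{singular}.

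\begin{lemma}
\label{run}
Consider a nonempty run whose saddle connection has vector $w$ and meets the successive edges at $p_0,\dots,p_N$. Then
$$\|T(p_0,p_1) \cdots T(p_{N-1},p_N)\| \leq \exp\big(\ell(w)+CE(w)\big).$$
\end{lemma}

\startproof
We rename the indices so that $w$ has ranking $(1,2,3)$, and we divide the $n$th matrix by $e^{\xi_1(p_n-p_{n-1})}$. By Lemma \ref{toll}, all entries are now at most $1$. We must bound the product by $e^{CE(w)}$. Since $N \leq C|w|$, this is clear for bounded $R$, so we take $R$ large. At the cost of a constant factor we discard the first and last matrices.

An {\it itinerary\/} is a choice of a sheet at each of the times $1,\dots,N-1$. Its {\it weight\/} is the product of the corresponding entries. We bound the sum of the weights.
\newline
\newline
{\bf Events:\/}
Call sheet $1$ {\it slow\/} and sheet $3$ {\it fast\/}. Call sheet $2$ slow if $\alpha(w)<\beta(w)$, and fast otherwise. By Equation \ref{size}, $\xi_{rs}(w) \geq R|w|/2$ whenever $r$ is slow and $s$ is fast. By Lemma \ref{toll}, a step between fast sheets has weight at most $e^{-R|p_n-p_{n-1}|/2}$. A segment of length $D$ crosses at most $C(1+D)$ edges. So there is an absolute constant $k_0$ such that any $k \geq k_0$ consecutive steps, whose intermediate sheets are all fast, have weight at most $e^{-cRk}$.

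An {\it event\/} is a piece of an itinerary which goes from a slow sheet $r$ at time $n$ to a slow sheet $s$ at time $n'>n$, has only fast sheets in between, and contains at least one jump. We only consider events of nonzero weight. The itineraries with no slow sheet have bounded total weight. Any other itinerary is determined by its initial piece up to the first slow sheet, its final piece from the last slow sheet, and its set of events. The possible initial and final pieces have bounded total weight. Hence the sum of all the weights is at most $Ce^{W}$, where $W$ is the total weight of all events. We show that $W \leq CE(w)$.

The events with at least $k_0$ steps contribute at most $C|w|e^{-cR} \leq CE(w)$. Call the others {\it short\/}. Each time belongs to boundedly many short events. By Equation \ref{jump}, the logarithm of the weight of an event is
\begin{equation}
\label{tele}
-v-\xi_r(p_n-o)+\xi_s(p_{n'}-o)-\xi_1(p_{n'}-p_n).
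\end{equation}
Here $o$ is any point, and $-v$ is the sum of the terms $\xi_{r's'}(\hat z-o)$ over the jumps $r' \to s'$ in the event. If the event is short and $o$ is an endpoint of one of its edges, then $v$ belongs to the set
$${\cal V}=\{aA+bB \ :\ a,b \in \Z,\ |a|,|b| \leq k_1\},$$
where $k_1$ is an absolute constant.
\newline
\newline
{\bf Crossing Points:\/}
Write $p_n=o_n+t_nu_n$, where $o_n$ is an endpoint of the $n$th edge, $u_n$ is a cyclic permutation of $w_0$, and $0<t_n<1$. Fix one of the three possible vectors $u$. Let $n_u=|w \wedge u|$, with areas scaled so that $\cal L$ has covolume $1$. Since $w$ is primitive, the numbers $t_n$ with $u_n=u$ are distinct multiples of $1/n_u$. So for all real $\gamma$ and $v$,
\begin{equation}
\label{spread}
\sum_{u_n=u} e^{-|\gamma t_n-v|} \leq C\bigg(1+\frac{n_u}{1+|\gamma|}\bigg).
\end{equation}

\noindent
{\bf Short Events with $r \neq s$:\/}
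These occur only when $\alpha(w)<\beta(w)$. Equation \ref{tele} reduces to $-v+\xi_{12}(p_n-o)$ when $r=2$, and to $-v-\xi_{12}(p_{n'}-o)$ when $r=1$. We take $o=o_n$ or $o=o_{n'}$ accordingly. Since the weight is at most $1$, it is a term in Equation \ref{spread} with $\gamma=\xi_{12}(u)$ and $v \in \cal V$. Let $u'$ be the unit vector of $\cal L$ with $\xi_{12}(u')=A+B$. Applying $\xi_{12}$ to the identity
$$(w \wedge u)u'+(u \wedge u')w+(u' \wedge w)u=0$$
gives $n_uR \leq \alpha(w)+C|w||\gamma|$. So these events contribute at most $CE(w)$.
\newline
\newline
{\bf Short Events with $r=s$:\/}
Equation \ref{tele} reduces to
$$-v-\xi_{1r}(p_{n'}-p_n) \leq -v.$$
The other sheets in the event are fast, so they rank below $r$ for $w$. By Lemma \ref{toll}, $v$ is at least the sum of the tolls. Hence, for some time $n''$ in the event,
$$v \geq \min(A,B)\min(t_{n''},1-t_{n''})>0.$$
If $\max(A,B)<(k_1+1)\min(A,B)$ then $\min(A,B) \geq cR$. Equation \ref{spread} then bounds the total contribution by $C(1+|w|/R)$. Otherwise every positive element of $\cal V$ is at least $\min(A,B)$. Then each event has weight at most $\delta$, and the total contribution is at most $C\delta|w|$.
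\endproof

\section{The Dimension}

\subsection{Short Lattice Vectors}

For $0<\epsilon \leq 1$ define
$$Q_\epsilon(w)=\alpha(w)+\epsilon\beta(w), \qquad S(\epsilon)=\min_{w \in {\cal L}-\{0\}} Q_\epsilon(w).$$
Recall that $F(\epsilon)$ is the minimum of $|\xi_{12}|+\epsilon|\xi_{23}|$ on ${\cal L}-\{0\}$. The value of this norm at $w$ is at least the smaller of $Q_\epsilon(w)$ and $Q_\epsilon(-w)$. It is at most $(1+\epsilon)Q_\epsilon(w)$ if the index $3$ ranks last, which we can arrange by rotating $w$. Together with Equation \ref{size} and Minkowski's convex body theorem, this gives
\begin{equation}
\label{compare}
\epsilon R \leq S(\epsilon) \leq F(\epsilon) \leq (1+\epsilon)S(\epsilon), \qquad F(\epsilon) \leq \sqrt{2\epsilon}\,R.
\end{equation}
The next lemma says that the errors in Theorem \ref{singular} are bounded for the vectors which matter.

\begin{lemma}
\label{error}
Suppose that $0<\epsilon \leq 1$ and $S=S(\epsilon) \geq \log(1/\epsilon)$. Then $E(w) \leq CQ_\epsilon(w)/S$ for every nonzero $w \in \cal L$.
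\end{lemma}

\startproof
The unit vectors give $S \leq \min(A,B)+\epsilon R \leq 2R$. So the terms $1$ and $\min(\alpha,\beta)/(1+R)$ of $E(w)$ obey the bound. Since $Q_\epsilon(w) \geq \epsilon R|w|$, it remains to show that
$$\bigg(\delta+\frac{1}{1+R}\bigg)S \leq C\epsilon R.$$
This is clear if $S \leq 4\epsilon R$. Otherwise $\min(A,B) \geq S/2$, so $\delta \leq \sqrt\epsilon$. Also $\epsilon<1/2$, so $\log 2 \leq S \leq \sqrt{2\epsilon}\,R$ and $1/R \leq C\sqrt\epsilon$. Multiplying by $S \leq \sqrt{2\epsilon}\,R$ finishes the proof.
\endproof

\subsection{Covering the Limit Set}

\begin{lemma}
\label{upper}
There is an absolute constant $C_0>0$ such that $\dim \Lambda \leq 1+\epsilon$ whenever $0<\epsilon \leq 1$ and $S(\epsilon) \geq \log(1/\epsilon)+C_0$.
\end{lemma}

\startproof
We first show that
\begin{equation}
\label{series}
\sum_{g \in \Gamma} e^{-\alpha(g)-\epsilon\beta(g)}<\infty.
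\end{equation}
Write $S=S(\epsilon)$. At each vector, $Q_\epsilon$ agrees with one of the six norms $|\xi_{ij}|+\epsilon|\xi_{jk}|$. Each of these is at least $S$ on ${\cal L}-\{0\}$. By packing, at most $6(2n+1)^2$ lattice vectors have $Q_\epsilon \leq nS$. So for large $C_0$, Lemma \ref{error} gives
$$Z:=\sum_{w \in {\cal L}-\{0\}} e^{-Q_\epsilon(w)+CE(w)} \leq \sum_{n \geq 1} 6(2n+3)^2e^{-n(S-C)} \leq Ce^{-S}.$$
The vector $w_1$ determines the first segment of a chain up to boundedly many choices. Each later segment is determined by its vector, the side to which the chain turns, and the angle $\theta \geq \pi$. Given the first two, $\theta$ is fixed mod $2\pi$, so the sum of $\theta^{-1-\epsilon}$ over the possibilities is at most $C/\epsilon$. Finally, the chain determines $g(e)$, and hence $g$, up to boundedly many choices. By Theorem \ref{singular}, our series is at most a constant times $\sum_{K \geq 0} (CZ/\epsilon)^K$. This converges when $C_0$ is large.

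The rest is a standard covering argument; compare [{\bf PSW\/}]. Write each $g \in \Gamma$ as $kak'$, with $k,k' \in SO(3)$ and $a$ diagonal with decreasing positive entries. We parametrize the flags transverse to the repelling flag of $a$ by lower triangular unipotent matrices. Then $a$ multiplies the three coordinates by $e^{-\alpha}$, $e^{-\beta}$ and $e^{-\alpha-\beta}$, where $\alpha=\alpha(g)$ and $\beta=\beta(g)$. Let $U_D$ be the set where all three coordinates have size at most $D$.

We can cover $ka(U_D)$ by $O(e^{|\alpha-\beta|})$ balls of radius $e^{-\max(\alpha,\beta)}$, with a constant depending on $D$. The sum of the $(1+\epsilon)$th powers of the radii is at most a constant times the term of $g$ or of $g^{-1}$ in Equation \ref{series}. So the set of flags which lie in $ka(U_D)$ for infinitely many $g$ has dimension at most $1+\epsilon$.

An irrational $\zeta$ is a conical limit point of $\Gamma$. That is, there are distinct $g_n=k_na_nk_n'$ such that $g_n^{-1}(\zeta) \to \zeta_1$, while $g_n^{-1}$ moves a point of the hyperbolic plane towards some $\zeta_2 \neq \zeta_1$. By Lemma \ref{dense}, the long flag of $g_n^{-1}$ tends to $\phi(\zeta_2)$, which is transverse to $\phi(\zeta_1)$. Hence $k_n'g_n^{-1}\phi(\zeta)$ eventually stays in some $U_D$, and $\phi(\zeta) \in k_na_n(U_D)$. We now take the union over integers $D$. The rational $\zeta$ contribute only a countable set.
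\endproof

\subsection{Measures on the Pappus Curve}

We use the following theorem of Li, Pan and Xu [{\bf LPX\/}, \S 1.2]. Consider a random walk on $SL_3(\R)$ with finitely many steps, which generate a discrete Zariski dense subgroup. Let $\chi_1$ and $\chi_2$ be the almost sure linear growth rates of $\alpha$ and $\alpha+\beta$, and let $h_F$ be the Furstenberg entropy of the stationary measure on $\P$. {\it If $h_F>\chi_1$, then this measure has Hausdorff dimension $1+(h_F-\chi_1)/\chi_2$.\/} When the translates of the measure by the different steps have disjoint supports, $h_F$ is just the Shannon entropy of the step distribution.

\begin{lemma}
\label{lower}
Let $w \in \cal L$ be primitive and let $0<\epsilon \leq 1$. If
$$(1+\epsilon)Q_\epsilon(w)+CE(w)<\log(1/\epsilon)$$
for a suitable absolute constant $C$, then $\dim \Lambda_1>1+\epsilon$.
\end{lemma}

\startproof
Let $U(\zeta)=\zeta+2$ and $H_*(\zeta)=1-1/\zeta$. Choose $H \in \Gamma$ so that the geodesic in $\Sigma$ from $\infty$ to $H(\infty)$ is a saddle connection with vector $w$. Multiplying $H$ on both sides by powers of $U$ only rotates $w$ by a multiple of $2\pi/3$. So we can arrange that $H(\infty)$ and $H^{-1}(\infty)$ lie in $[-1,1]$. The element $H_*$ has these same properties, for a unit vector. Given a large integer $J$, define
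$$g_n=U^nHU^3 \quad (3 \leq n \leq J), \qquad g_*=U^{J+2}H_*U^3.$$
These elements generate $\Gamma$. They map the interval $[0,\infty] \subset \R \cup \infty$ onto disjoint subintervals. Indeed, the image under $g_n$ has length at most $1/5$ and right endpoint $2n+H(\infty)$, and similarly for $g_*$.

Let $g=g_{n_1} \cdots g_{n_l}$ be a product of these elements, and consider the path of saddle connections through
$$0,\quad \infty,\quad g_{n_1}(\infty),\quad g_{n_1}g_{n_2}(\infty),\quad \dots,\quad g(\infty),\quad g(0).$$
The angle at $\infty$ between the geodesics to two rationals $\zeta<\zeta'$ is within $2\pi/3$ of $\pi(\zeta'-\zeta)/3$. Move an intermediate vertex of our path to $\infty$ by the inverse of the corresponding product. The previous vertex goes into $[-7,-5]$ and the next goes into $[2n-1,2n+1]$, where $U^n$ begins the next factor. At the two ends of the path, $0$ replaces one of these. So each angle lies between $\pi$ and $Cn$, and the last one is bounded. Hence the path is a geodesic, and it is the chain of $g$. By Theorem \ref{singular}, each factor $g_n$ contributes at most
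$$(1+\epsilon)Q_\epsilon(w)+CE(w)+(1+2\epsilon)\log n$$
to $\alpha(g)+\epsilon(\alpha(g)+\beta(g))$. Each factor $g_*$ contributes at most a fixed amount.

Choose $J$ so that $Y=\sum_{n=3}^J n^{-1-2\epsilon} \geq c/\epsilon$. Give $g_*$ a small probability $\eta>0$, and give $g_n$ the probability $(1-\eta)n^{-1-2\epsilon}/Y$. The stationary measure on $\P$ is the image of a stationary measure on $[0,\infty]$ under the injective parametrization of $\Lambda_1$. So it lives on $\Lambda_1$, and its translates by the steps have disjoint supports. The entropy of the distribution $n^{-1-2\epsilon}/Y$ is $\log Y$ plus the mean of $(1+2\epsilon)\log n$. Therefore, as $\eta \to 0$,
$$h_F-\chi_1-\epsilon\chi_2 \geq \log Y-(1+\epsilon)Q_\epsilon(w)-CE(w)-o(1).$$
Our hypothesis makes this positive. By Lemma \ref{dense}, the theorem of Li, Pan and Xu applies, and the measure has dimension greater than $1+\epsilon$.
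\endproof

\subsection{Proof of Theorem \ref{main}}

Let $\dim \Lambda_1=1+\epsilon_1$ and $\dim \Lambda=1+\epsilon_2$. Lemma \ref{lower}, with a fixed $w$ and a small $\epsilon$, shows that $\epsilon_1>0$. Projection to $\P$ gives $\epsilon_1 \leq \epsilon_2$. Also $\epsilon_1 \leq 1$ and $\epsilon_2 \leq 2$. The function $\Psi(\epsilon)=F(\epsilon)+\log \epsilon$ is increasing, so it suffices to show that $\Psi(\epsilon_1) \geq -C$ and $\Psi(\epsilon_2) \leq C$.

Let $\epsilon_0 \in (0,1)$ solve $S(\epsilon_0)=\log(1/\epsilon_0)$, and note that $\epsilon_0S(\epsilon_0) \leq 1$. If $\epsilon_1 \geq \epsilon_0$ then $\Psi(\epsilon_1) \geq 0$. Suppose that $\epsilon_1<\epsilon_0$. By Lemma \ref{lower}, every primitive $w$ satisfies
\begin{equation}
\label{last}
\log(1/\epsilon_1) \leq (1+\epsilon_1)Q_{\epsilon_1}(w)+CE(w).
\end{equation}
First let $w$ minimize $Q_{\epsilon_0}$. Lemma \ref{error} gives $E(w) \leq C$, and then Equation \ref{last} gives $\epsilon_0 \leq C\epsilon_1$. Now let $w$ minimize $Q_{\epsilon_1}$. Then $Q_{\epsilon_0}(w) \leq CS(\epsilon_1) \leq CS(\epsilon_0)$, so again $E(w) \leq C$. This time Equation \ref{last} gives $\log(1/\epsilon_1) \leq S(\epsilon_1)+C$. Hence $\Psi(\epsilon_1) \geq -C$.

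If $S(1)<C_0$ then $R<C_0$, and $\Psi(\epsilon_2) \leq \Psi(2) \leq C$. Otherwise some $\epsilon_3 \leq 1$ solves $S(\epsilon_3)=\log(1/\epsilon_3)+C_0$. Lemma \ref{upper} gives $\epsilon_2 \leq \epsilon_3$, and Equation \ref{compare} gives
$$\Psi(\epsilon_2) \leq \Psi(\epsilon_3) \leq C_0+\epsilon_3S(\epsilon_3) \leq C.$$
This completes the proof of Theorem \ref{main}.

\subsection{Resonance and Bending}

For large $R$, Theorem \ref{main} forces $\epsilon<1$. With Equation \ref{compare} it then gives
$$\epsilon R-C \leq \log(1/\epsilon) \leq \sqrt{2\epsilon}\,R+C.$$
The two inequalities in Corollary \ref{law} follow at once. In particular, $\epsilon \to 0$ and $F(\epsilon) \leq 2\log R+C$.
\newline
\newline
{\bf Proof of Corollary \ref{rational}:\/}
An integer pair $(p',q')$ which is not parallel to $(p,q)$ has $|q'A-p'B| \geq t>F(\epsilon)$. So the minimum defining $F(\epsilon)$ is attained at $(p,q)$, and $F(\epsilon)=\epsilon L$. Theorem \ref{main} becomes
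$$\epsilon L+\log(\epsilon L)=\log L+O(1),$$
which gives the formula. When $A/B$ is a fixed irrational, the function $F(\epsilon)/R$ does not depend on $R$, and $F(\epsilon)/(\epsilon R) \to \infty$ as $\epsilon \to 0$. Since $F(\epsilon)=O(\log R)$, we get $\epsilon R=o(\log R)$.
\endproof

\noindent
{\bf Proof of Corollary \ref{oscillate}:\/}
We have $x(1-x)=1/(4\cosh^2(A/2))$. After exchanging $A$ and $B$ if necessary, the family is
$$\cosh(B/2)=e^{\chi/2}\cosh(A/2).$$
Here $A$ increases from $0$ as we leave the axial group, and $B=A+\chi+O(1)$. For each number in $[1/2,2/3]$, take the first point of the family at which $A/B$ equals that number. These points occur in the order of their ratios, and at all of them $B$ and $R$ are comparable to $\chi$. So there is an absolute constant $c_1>0$ such that Corollary \ref{rational} applies to every reduced ratio $p/q \in [1/2,2/3]$ with $q \leq c_1\chi/\log\chi$. It gives
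\begin{equation}
\label{denominator}
c\,\frac{\log \chi}{q\chi} \leq \epsilon \leq C\,\frac{\log \chi}{q\chi}.
\end{equation}

Let $k$ be a large absolute constant, and let $n$ be the integer part of $c_1\chi/((k+1)\log\chi)$. There are at least $cn^2$ fractions in $[1/2,2/3]$ with denominator at most $n$. If $p/q$ and $p'/q'$ are consecutive ones, then the fractions $(jp+p')/(jq+q')$ with $j \geq 1$ are reduced and lie between them. One of these has denominator in $[kn,(k+1)n]$. By Equation \ref{denominator}, its value of $\epsilon$ is at most half the values at $p/q$ and $p'/q'$.
\endproof

\noindent
{\bf Proof of Corollary \ref{law}:\/}
We have already proved the inequalities. The upper one is sharp for the axial groups, by Corollary \ref{rational} with $(p,q)=(0,1)$.

Fix $s>0$ and let $\epsilon_s=s(\log R/R)^2$. In the coordinates $(\xi_{12}/R,\xi_{23}/R)$ the lattice $\cal L$ is unimodular. As $A/B$ varies, $\cal L$ rotates in $\Pi$. So this unimodular lattice traces out a fixed arc in an orbit of a conjugate of $SO(2)$. Let ${\cal L}_s$ be its image under the diagonal matrix with entries $\epsilon_s^{-1/2}$ and $\epsilon_s^{1/2}$. Expanding circular arcs equidistribute in the space of unimodular lattices; this is a standard consequence of mixing, as in [{\bf EM\/}]. Hence ${\cal L}_s$ converges in law to a Haar-random lattice. We have
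$$\Psi(\epsilon_s)=\big(\sqrt s\ {\rm sys}({\cal L}_s)-2+o(1)\big)\log R.$$
The function $\Psi$ is increasing, $|\Psi(\epsilon)| \leq C$, and the level sets of ${\rm sys}$ have measure zero. So the probability that $\epsilon \leq \epsilon_s$ converges to the Haar measure of the set where ${\rm sys} \geq 2/\sqrt s$. This is the limit law.

Finally, the unimodular lattice spanned by $(1,\pm 1)/\sqrt 2$ has ${\rm sys}=\sqrt 2$. So the limiting probability is positive for every $s>2$, and the lower inequality is sharp.
\endproof

\noindent
{\bf Remark:\/}
When $R$ is bounded, Theorem \ref{main} says only that $\epsilon$ is bounded away from $0$. So it does not decide whether the dimension is monotone along the families with small triple invariant.

\section{References}

\noindent
[{\bf EM\/}] A. Eskin, C. McMullen, {\it Mixing, counting, and equidistribution in Lie groups\/}, Duke Math. J. {\bf 71\/} (1993)
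\vskip 8 pt
\noindent
[{\bf GMN\/}] D. Gaiotto, G. Moore, A. Neitzke, {\it Spectral networks\/}, Ann. Henri Poincar\'e {\bf 14\/} (2013)
\vskip 8 pt
\noindent
[{\bf K\/}] F. Ki{\ss}ler, {\it A family of representations for the modular group\/}, Master's thesis, Universit\"at Heidelberg
\vskip 8 pt
\noindent
[{\bf LPX\/}] J. Li, W. Pan, D. Xu, {\it On the dimension of limit sets on $\P(\R^3)$ via stationary measures: the theory and applications\/}, arXiv 2311.10265 (2023)
\vskip 8 pt
\noindent
[{\bf LTW\/}] J. Loftin, A. Tamburelli, M. Wolf, {\it Limits of cubic differentials and buildings\/}, arXiv 2208.07532 (2022)
\vskip 8 pt
\noindent
[{\bf PSW\/}] M. B. Pozzetti, A. Sambarino, A. Wienhard, {\it Anosov representations with Lipschitz limit set\/}, Geom. Topol. {\bf 27\/} (2023)
\vskip 8 pt
\noindent
[{\bf R\/}] C. Reid, {\it Limits of convex projective surfaces and Finsler metrics\/}, arXiv 2309.10290 (2023)
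\vskip 8 pt
\noindent
[{\bf S0\/}] R. E. Schwartz, {\it Pappus's Theorem and the Modular Group\/}, Publ. IHES {\bf 78\/} (1993)
\vskip 8 pt
\noindent
[{\bf S1\/}] R. E. Schwartz, {\it Le Retour de Pappus\/}, arXiv 2412.02417 (2024)
\vskip 8 pt
\noindent
[{\bf Y\/}] Z. Yao, {\it Hausdorff dimension of Anosov subgroups' limit sets with special self-affine complexity\/}, arXiv 2604.18365 (2026)
\vskip 8 pt
\noindent
[{\bf ZZ\/}] F. Zhu, A. Zimmer, {\it Relatively Anosov representations via flows II: examples\/}, arXiv 2207.14738 (2022)

\end{document}
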